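\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\newcommand{\M}{{\mathcal M}_\xi}
\newcommand{\U}{{\mathcal U}}
\newcommand{\W}{{\mathcal W}_\xi}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\fC}{{\mathfrak C}}
\newcommand{\fH}{{\mathfrak H}}
\newcommand{\PP}{{\mathbb P}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Characterisation of the generalised Picard bundle]
{Characterisation of the generalised Picard bundle by its Chern classes}
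\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\M$ be the moduli space of stable bundles of rank $n\ge2$ and determinant $\xi$, of degree prime to $n$, on a smooth complex projective curve $X$ of genus $g\ge3$, with $n\ge3$ if $g=3$. We prove a Bogomolov inequality on $\M$ in which the discriminant is evaluated on a product of two Hecke lines. The semistable reflexive sheaves for which equality holds are, up to twist, exactly the bundles defined by representations of $\prod_{x\in X}\SL_n(\widehat\cO_x)$. We deduce that the generalised Picard bundles of rank $r>2n_0^2$, attached to semistable bundles of rank $n_0$ and degree $d_0$ on $X$, are characterised among semistable sheaves by their Chern classes. The Fourier--Mukai transform therefore identifies the moduli space of these bundles on $X$ with an entire Gieseker moduli space on $\M$. The curve itself, its symmetric products and its Jacobian are also entire moduli spaces of sheaves on $\M$.
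\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth connected complex projective curve of genus $g$. The classical Picard bundles live on the Jacobian of $X$, and their fibres are the spaces of sections of line bundles of large degree. G.~Kempf \cite{ke} and S.~Mukai \cite{mu} determined their small deformations. For $g=2$, where the Jacobian is a surface, Mukai went further \cite[\S5]{mu}: a stable sheaf with the Chern classes of a Picard bundle is a Picard bundle, up to translation and twist. The first result describes a piece of a moduli space, and the second describes all of it.

Now let $\xi$ be a line bundle on $X$ whose degree $d$ is prime to $n\ge2$, and let $\M$ be the moduli space of stable bundles of rank $n$ and determinant $\xi$. This is a Fano manifold of dimension $(n^2-1)(g-1)$, whose Picard group has an ample generator $\Theta$. Let $\U_\xi$ be the universal bundle, normalised as in \cite{ra}: its restrictions $\U_x$ to $\{x\}\times\M$ have determinant $\Theta^l$, where $0<l<n$ and $ld\equiv1\bmod n$. If $E$ is a semistable bundle on $X$ of rank $n_0\ge1$ and degree $d_0$, with
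\begin{equation}\label{deg}
nd_0+n_0d>nn_0(2g-2),
\end{equation}
then the {\em generalised Picard bundle} $\W(E)=p_*(\U_\xi\otimes p_X^*E)$ is locally free on $\M$, of rank
$$r=nd_0+n_0d-nn_0(g-1).$$

The deformations of these bundles are well understood. Those of $\U_x$ were found by M.~S.~Narasimhan and S.~Ramanan \cite{nr}. Extending a result of V.~Balaji and P.~A.~Vishwanath \cite{bv}, I.~Biswas, L.~Brambila-Paz and P.~E.~Newstead \cite{bbn} proved an inversion formula for $E\mapsto\W(E)$. They showed that this map identifies the moduli space of the bundles $E$ with one connected component of a moduli space of sheaves on $\M$, provided that $(n_0,d_0)=1$ and all the $\W(E)$ are stable. Stability is studied in \cite{bbgn,bbn2}. After work of Narasimhan \cite{na}, Fonarev and Kuznetsov \cite{fk} and Belmans and Mukhopadhyay \cite{bm}, Lee and Moon \cite{lm} proved that
\begin{equation}\label{phi}
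\Phi=Rp_*(\U_\xi\otimes p_X^*(-)):D^b(X)\longrightarrow D^b(\M)
\end{equation}
is fully faithful. None of this tells us whether there are other semistable sheaves with the same Chern classes.

We show here that there are none, as soon as
\begin{equation}\label{big}
r>2n_0^2 .
\end{equation}
When $2n_0\le n(g-1)$, and in particular when $n_0=1$, this condition follows from \eqref{deg}.

\medskip{\bf Theorem \ref{char}.}
{\em Assume \eqref{deg} and \eqref{big}. Let $V$ be a semistable torsion-free sheaf on $\M$ with the rank and the first three Chern classes of the bundles $\W(E)$. Then $V^{**}\cong\W(E)$ for a semistable bundle $E$ of rank $n_0$ and degree $d_0$.}

\medskip{\bf Theorem \ref{moduli}.}
{\em Assume \eqref{deg} and \eqref{big}. Then $E\mapsto\W(E)$ is an isomorphism from the moduli space of semistable bundles of rank $n_0$ and degree $d_0$ on $X$ onto the moduli scheme of all Gieseker semistable sheaves on $\M$ with Chern character $\ch\W(E)$.}

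\medskip
Here $n_0$ and $d_0$ need not be coprime. For $n_0=1$ the whole moduli space is the Jacobian. Likewise the whole moduli space with Chern character $k\ch\U_x$ is the symmetric product $S^kX$ (Theorem \ref{sym}). For each $n_0>n(g-1)/2$, at most finitely many $d_0$ satisfy \eqref{deg} but not \eqref{big}, and we do not know what happens for these.

The proofs rest on a structure theorem for semistable sheaves on $\M$. Hecke modifications at two distinct points of $X$ give maps $\PP^1\times\PP^1\to\M$, whose homology class we call $S$. The discriminant of a sheaf is $\Delta=c_1^2-2\rk\cdot\ch_2$.

\medskip{\bf Theorems \ref{bog} and \ref{ns}.}
{\em Every semistable torsion-free sheaf $V$ on $\M$ satisfies
$$\Delta(V)\cdot S\ge0.$$
If $V$ is reflexive, equality holds if and only if $V$ is a twist of the vector bundle associated with a representation of
$$G=\prod_{x\in X}\SL_n(\widehat\cO_x).$$
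The stable bundles of this kind are the products of Schur functors
$\Theta^k\otimes{\mathbb S}_{\lambda_1}\U_{x_1}\otimes\dots\otimes{\mathbb S}_{\lambda_j}\U_{x_j}$ with the $x_i$ distinct.}

\medskip
For the usual Bogomolov inequality, the case of equality is governed by representations of the fundamental group (see \cite{si}), and $\M$ is simply connected. For the inequality above, the role of the fundamental group is taken by $G/\mu_n$.

Our methods have several antecedents. The Hecke correspondence is due to Narasimhan and Ramanan \cite{nr,nr2}, and it was applied to the stability of Picard bundles in \cite{bbgn}. The tangent directions of Hecke lines were studied by Hwang \cite{hw}. Computing $c_2$ from a generic splitting type and jumping lines is classical \cite{oss}. Producing a connection from triviality on rational curves is the idea of Ward's construction \cite{wa}. The cohomology of bundles associated with representations was computed by Teleman \cite{te}, and Xu \cite{xu} uses them to decompose the derived category of the moduli stack. The point here is to recognise these bundles from stability and one Chern number.

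Section 2 introduces level structures and Hecke lines. Sections 3 and 4 prove the inequality and settle the case of equality. In section 5 we find the restrictions to Hecke lines of a sheaf with the Chern classes of a Picard bundle. Sections 6 and 7 contain the applications.

{\it Notation and assumptions.} The ground field is $\mathbb C$. We assume that $g\ge3$, $n\ge2$, $(g,n)\ne(3,2)$ and $(n,d)=1$. The projections of $X\times Y$ to $X$ and $Y$ are $p_X$ and $p$. Sheaves are coherent and Chern classes lie in rational cohomology. Stability means slope stability of torsion-free sheaves unless Gieseker's name is attached. We often use the same letter for a sheaf and its pullbacks.

\section{Level Structures and Hecke Lines}

Fix a trivialisation of $\xi$ over each completed local ring $\widehat\cO_x$. For an effective divisor $D$, put $G_D=\SL_n(\cO_D)$. Let $\fB_D$ be the stack of bundles $F$ of rank $n$ with an isomorphism $\det F\cong\xi$ and a trivialisation of $F|_D$ of determinant $1$. It is smooth and irreducible. For $D\le D'$, the map $\fB_{D'}\to\fB_D$ is a torsor under the connected group $\ker(G_{D'}\to G_D)$.

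Let $M_D\subset\fB_D$ be the open substack where $F$ is stable. By the formula for the codimensions of the Harder--Narasimhan strata \cite{ab}, its complement has codimension at least
\begin{equation}\label{codim}
(n-1)(g-1)+1\ge4 .
\end{equation}
For $D\ne0$, $M_D$ is a smooth variety, namely a principal $G_D/\mu_n$-bundle over $\M$. The stack $M_0$ is a $\mu_n$-gerbe over $\M$. A sheaf on $M_0$ has {\em weight} $w$ if $\zeta\in\mu_n$ acts on it by $\zeta^w$. The sheaves of weight $0$ are the sheaves on $\M$.

Let $\F$ be the universal bundle on $X\times\fB_0$, and put $\cL=(\det Rp_*\F)^{-1}$. The bundles $\F_x$ have weight $1$ and trivial determinant. The class $\ch_2(\F_x)$ is independent of $x$, and it is non-zero in $H^4(M_0)=H^4(\fB_0)$ by \cite{ab}. The line bundle $\cL$ has weight $-d$, and $\cL^n=\Theta$ by \cite{dn}. For a vector bundle $E$ on $X$, define sheaves on $M_0$ by
$$W^i(E)=R^ip_*(\F\otimes p_X^*E).$$
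Then $\U_\xi=\F\otimes\cL^l$ and $\W(E)=W^0(E)\otimes\cL^l$.

Let $y$ be a point outside $D$. Consider bundles $F^-\subset F^+$ with $F^+/F^-\cong{\mathbb C}_y^{\oplus2}$, together with an isomorphism $\det F^-\cong\xi(-y)$ and a level structure along $D$. The bundles $F$ lying strictly between $F^-$ and $F^+$ give a map $\PP^1\to\fB_D$, which we call a {\em $y$-line}. The $y$-lines through $F$ correspond to the flags $\lambda\subset h\subset F_y$ of a line in a hyperplane, where
$$\lambda=\ker(F_y\to F^+_y),\qquad h={\rm im}(F^-_y\to F_y).$$
Writing $\fH_y$ for the stack of $y$-lines, we therefore have maps
$$\fB_D\stackrel{\pi}{\longleftarrow}\fC_y\stackrel{\gamma}{\longrightarrow}\fH_y .$$
Here $\gamma$ is a $\PP^1$-bundle and $\fC_y=\fB_{D+y}/P$, where $P\subset\SL_n$ is the stabiliser of a flag. Put $C_y=\pi^{-1}(M_D)$.

The line bundles $A=F/F^-=F_y/h$ and $B=F^+/F$ on $\fC_y$ have degrees $-1$ and $1$ on the fibres of $\gamma$, and $\pi_*A=\F_y$. On a $y$-line, $\F_x$ is trivial for $x\ne y$, while
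\begin{equation}\label{split}
\F_y\cong\cO(1)\oplus\cO^{\oplus(n-2)}\oplus\cO(-1).
\end{equation}
For each $E$ there is an exact triangle on $\fC_y$,
\begin{equation}\label{tri}
R\Gamma(X,F^-\otimes E)\longrightarrow R\Gamma(X,F\otimes E)\longrightarrow A\otimes E_y,
\end{equation}
whose first term is pulled back from $\fH_y$.

Modifying simultaneously at two points $y\ne y'$ gives a map $\PP^1\times\PP^1\to\fB_D$, which we call a {\em quadric}. It lifts naturally to $\fC_y$. The universal quadric $\fC_y\times_{\fB_D}\fC_{y'}$ is irreducible, and smooth over $\fC_y$ and $\fB_D$. Hence a general line or quadric meets a given closed substack of either in the expected codimension, or not at all. In particular it lies in $M_D$. For the same reason, restriction to a general line or quadric preserves the exactness of a given sequence and the torsion-freeness of a given sheaf.

For a sheaf $V$ on $M_D$, let $\deg V$ be its degree on a general line, and let $s(V)$ be the degree of $\ch_2(V)$ on a general quadric. These numbers do not depend on $y,y'$, are additive in exact sequences, and are unchanged by pullback to $M_{D'}$. On a quadric $c_1(V)^2=2(\deg V)^2$, so $s(V)$ is an integer. For a sheaf on $C_y$, we define $\deg$, $s$ and stability by pulling back to $M_{D+y}$. From \eqref{tri} we obtain $\deg\cL=1$ and
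\begin{equation}\label{numW}
\deg W^0(E)-\deg W^1(E)=-\rk E,\qquad s(W^0(E))=s(W^1(E)).
\end{equation}

\begin{lemma}\label{basic}
{\rm(i)} Any two points of $\fB_D$ are joined by a chain of $y$-lines.

{\rm(ii)} $H^0(M_D,\cO)={\mathbb C}$ and $\Pic M_D={\mathbb Z}\cL$. Every non-zero effective divisor has positive degree.

{\rm(iii)} Given a non-empty divisor in $\fH_y$, some $y$-line of the general quadric belongs to it.

{\rm(iv)} A non-empty closed substack of codimension $2$ in $M_D$ meets the general quadric. Hence $s(V)\le s(V^{**})$ for torsion-free $V$, with equality only if $V$ is locally free outside codimension $3$.
\end{lemma}

\begin{proof}
(i) Let $F,F'$ be two points. On the affine curve $X-\{y\}$ both are isomorphic to $\cO^{\oplus(n-1)}\oplus\xi$. Since $G_D$ is generated by elementary matrices, we can identify them there compatibly with determinants and level structures. If $t$ is a parameter at $y$, there is a local basis $(e_i)$ of $F$ such that $(t^{a_i}e_i)$ is a basis of $F'$, with $\sum a_i=0$. Replacing $e_i,e_j$ by $t^{-1}e_i,te_j$ moves $F$ along a $y$-line, and finitely many such moves lead to $F'$.

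(ii) A function on $M_D$ extends to $\fB_D$ and is constant on lines, so it is constant by (i). Since $\cL^n=\Theta$ and the weight of $\cL$ is prime to $n$, $\cL$ generates $\Pic M_0$. Since $G_D$ is connected with trivial Picard group, every line bundle on $M_D$ can be linearised, and so comes from $M_0$. An effective divisor has degree $\ge0$. If its degree is $0$, it is defined by a global function and is therefore zero.

(iii) By (ii), the inverse image of the divisor in $\fB_{D+y}$ meets every $y'$-line.

(iv) Let $Z\subset\fB_D$ be closed and irreducible of codimension $2$. If $\gamma(\pi^{-1}Z)$ had codimension $2$, every $y$-line meeting $Z$ would lie in $Z$, contrary to (i). So it is a divisor, and (iii) applies.
\end{proof}

We define stability on $M_D$ using the slope $\mu=\deg/\rk$. For sheaves on $\M$ this is the usual notion. Restriction to a general line shows that the degrees of the subsheaves of a given sheaf are bounded above. Thus Harder--Narasimhan and Jordan--H\"older filtrations exist.

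\begin{lemma}\label{stab}
{\rm(i)} The pullback to $M_{D'}$ of a semistable sheaf on $M_D$ is semistable.

{\rm(ii)} A subsheaf $I$ of a trivial bundle $H\otimes\cO$ on $M_D$ has degree $\le0$. If $\deg I=0$, then $I=H'\otimes\cO$ outside codimension $2$, for a subspace $H'\subset H$.
\end{lemma}

\begin{proof}
(i) The maximal destabilising subsheaf of the pullback is unique. It is therefore invariant under $\ker(G_{D'}\to G_D)$, and descends.

(ii) There is a non-zero map $\det I\to\bigwedge^{\rk I}H\otimes\cO$, so $\deg I\le0$. If $\deg I=0$, then $\det I$ is trivial and this map is constant, by Lemma \ref{basic}(ii).
\end{proof}

By a representation $\rho$ of $G=\varprojlim G_D$ we mean a finite-dimensional algebraic representation of some $G_D$. The torsor $M_D\to M_0$ associates with it a vector bundle $\F(\rho)$ on $M_0$, called an {\em evaluation bundle}. An irreducible $\rho$ is trivial on the unipotent radical of $G_D$. It therefore gives a tensor product of Schur functors of bundles $\F_x$ at distinct points $x$.

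\begin{propn}\label{eval}
The functor $\rho\mapsto\F(\rho)$ is a tensor equivalence onto the category of bundles on $M_0$ which become trivial on some $M_D$. These bundles are semistable, with $\deg=s=0$, and $\F(\rho)$ is stable if and only if $\rho$ is irreducible.
\end{propn}

\begin{proof}
By Lemma \ref{basic}(ii), the inverse functor is $V\mapsto H^0(M_D,V)$ for large $D$. The remaining assertions follow from Lemma \ref{stab}(ii).
\end{proof}

\section{A Bogomolov Inequality}

Let $V$ be a torsion-free sheaf on $M_D$ and let $y$ lie outside $D$. For $a\in{\mathbb Z}$, let $V^{\ge a}\subset\pi^*V$ be the saturated subsheaf on $C_y$ whose restriction to a general $y$-line is the sum of the summands of degree $\ge a$. These subsheaves form the relative Harder--Narasimhan filtration for $\gamma$. Put
$$V^a=V^{\ge a}/V^{\ge a+1},\qquad z_y(V)=\sum_a a\deg V^a-s(V).$$
Note that $\deg V^a$ is measured on lines at a point different from $y$.

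\begin{propn}\label{jump}
We have $z_y(V)\ge0$. If $z_y(V)=0$, there is an open substack of $\fH_y$, consisting of lines in $M_D$ and with complement of codimension $\ge2$, over which every $V^a\otimes A^a$ is the pullback of a vector bundle.
\end{propn}

\begin{proof}
Lift a general quadric to $C_y$, and let $f:\PP^1\times\PP^1\to\PP^1$ be the projection whose fibres are its $y$-lines. The restriction $N_a$ of $V^a\otimes A^a$ to the quadric is torsion-free, and trivial on a general fibre of $f$. The class $-c_1(A)$ is that of a $y'$-line, so on the quadric
$$\ch_2(V^a)=\ch_2(N_a)+a\deg V^a .$$
Now $f_*(N_a\otimes A)=0$, and $R^1f_*(N_a\otimes A)$ has finite length. By Riemann--Roch this length is $-\ch_2(N_a)$. Thus $z_y(V)$ is the sum of these lengths.

If $z_y(V)=0$, then $Rf_*(N_a\otimes A)=0$. So $N_a$ is the pullback of a sheaf on $\PP^1$, which must be locally free. Consider the lines in $M_D$ along which every $V^a\otimes A^a$ is locally free, with trivial restriction. They form an open substack of $\fH_y$ which contains all the $y$-lines of a general quadric. By Lemma \ref{basic}(iii), its complement contains no divisor.
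\end{proof}

For a subsheaf $V'$ of a pullback of $V$, put
$$\delta(V')=\mu(V)\rk V'-\deg V'.$$

\begin{thm}\label{bog}
If $V$ is semistable on $M_D$, then
\begin{equation}\label{main}
\frac{(\deg V)^2}{\rk V}-s(V)=z_y(V)+\sum_a\delta(V^{\ge a}),
\end{equation}
and every term on the right is non-negative. In particular $\Delta(V)\cdot S\ge0$ for every semistable sheaf on $\M$.
\end{thm}

\begin{proof}
We have $\sum_aa\rk V^a=\deg V$, and $\delta(V^{\ge a})=0$ for large $|a|$. Summation by parts gives
$$\sum_a\delta(V^{\ge a})=\sum_aa\big(\mu(V)\rk V^a-\deg V^a\big)
=\mu(V)\deg V-\sum_aa\deg V^a,$$
which is \eqref{main}. The terms are non-negative by Proposition \ref{jump} and Lemma \ref{stab}(i). For a sheaf on $\M$, the left side of \eqref{main} is $\Delta(V)\cdot S/(2\rk V)$.
\end{proof}

\section{The Case of Equality}

We call a semistable sheaf on $M_D$ {\em extremal} if both sides of \eqref{main} vanish. This property is preserved by pullback and by tensoring with $\cL$. If $V$ is extremal, Lemma \ref{basic}(iv) shows that $V^{**}$ is extremal and that $V$ is locally free outside codimension $3$.

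\begin{lemma}\label{triv}
An extremal sheaf $V$ has integral slope $a$. For all but finitely many $y$, its restriction to a general $y$-line is a sum of copies of $\cO(a)$.
\end{lemma}

\begin{proof}
Choose $D'\ge D$ so that a Jordan--H\"older filtration of $V$ on $M_{D'}$ is as long as possible. Its factors then remain stable under all further pullbacks. They are extremal, by Theorem \ref{bog} and the additivity of $s$.

Let $N$ be one of these factors, and let $y$ lie outside $D'$. By \eqref{main}, $\delta(N^{\ge b})=0$ for all $b$. Since $N$ is stable on $M_{D'+y}$, each $N^{\ge b}$ is $0$ or $\pi^*N$. So all the summands of $N$ on a general $y$-line have the same degree, and this degree is $\mu(N)=\mu(V)$.
\end{proof}

\begin{propn}\label{conn}
Let $V$ be a reflexive extremal sheaf of degree $0$ on $M_D$. Then $V$ becomes trivial on $M_{D'}$ for some $D'\ge D$.
\end{propn}

\begin{proof}
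By Lemma \ref{triv} we may enlarge $D$ so that $D\ne0$ and $V$ is trivial on a general $y$-line for every $y$ in $X^0=X-D$. Then $V^0=\pi^*V$ and $z_y(V)=0$ for all these $y$. Let $U\subset M_D$ be the open set where $V$ is locally free.

\smallskip
{\it Step 1: a connection.} Let $C\to X^0\times U$ be the bundle of flags $\lambda\subset h\subset F_y$, with projection $q:C\to U$. The variety $C$ is foliated by Hecke lines. Let $\omega$ be the cotangent bundle of this foliation.

The lines which lie in $U$ and on which $V$ is trivial sweep out an open subset of $C$. By Proposition \ref{jump}, its complement has codimension $\ge2$. On this open set $q^*V$ is pulled back from the space of lines, so it has a connection along the foliation. This connection extends to $C$ by Hartogs' theorem. Hence the Atiyah class of $V$, which lies in $H^1(U,\Omega^1_U\otimes\End V)$, maps to zero in $H^1(C,\omega\otimes q^*\End V)$. By the Leray spectral sequence it already maps to zero in $H^1(U,q_*\omega\otimes\End V)$.

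We identify $q_*\omega$. The tangent space to a $y$-line at $F$ is
$$\Hom(F_y/h,\lambda)\otimes T_yX\ \subset\ (\ad F)(y)|_y ,$$
where $\ad F$ is the bundle of traceless endomorphisms. It maps to $T_FM_D=H^1(X,(\ad F)(-D))$ by the coboundary map. By the Borel--Weil theorem, the direct image of $\omega$ on $X^0\times U$ is $\ad\F\otimes K_X$. Therefore
$$q_*\omega=\varinjlim_k\Omega_k,\qquad\Omega_k=p_*\big(\ad\F\otimes K_X(kD)\big).$$
By Serre duality, $\Omega_1=\Omega^1_U$ and the natural map $\Omega^1_U\to q_*\omega$ is, up to sign, the inclusion.

Cohomology on $U$ commutes with direct limits, so the Atiyah class maps to zero in $H^1(U,\Omega_k\otimes\End V)$ for some $k$. The pullback of $\Omega_1\to\Omega_k$ to $M_{kD}$ is the cotangent map of $M_{kD}\to M_D$. After replacing $D$ by $kD$, we may thus assume that $V|_U$ has an algebraic connection $\nabla$.

\smallskip
{\it Step 2: $\nabla$ is flat.} Since Hecke lines cover a dense subset of $U$, a general one is free. So $\Omega^1_U$ has no positive summand on it, and $V$ is trivial on it. Contracting the curvature with the tangent vector of the line gives a section of $\cO(-2)\otimes\Omega_U^1\otimes\End V$ over the line, which must vanish. The tangent vectors of Hecke lines span $T_FM_D$, because a section of $\ad F\otimes K_X(D)$ which vanishes on $X^0$ is zero. Hence the curvature is zero.

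\smallskip
{\it Step 3: $V$ is trivial.} Fix $y\in X^0$. Let $Z_k(F)$ be the variety of chains of $k$ $y$-lines starting at $F$, with a marked end point. It is an iterated fibration with fibres $\SL_n/P$ and $\PP^1$, so it is smooth, projective and simply connected.

When $F$ is also allowed to vary, the end point map to $\fB_D$ is smooth. So, for very general $F$ and all $k$, the chains ending outside $U$ have codimension $\ge2$ in $Z_k(F)$. The pullback of $(V,\nabla)$ extends across this locus as a flat bundle, since its reflexive extension carries a connection. It is therefore a trivial flat bundle. By Lemma \ref{basic}(i), some $Z_k(F)$ dominates $U$.

Regularity of a flat connection can be tested after pullback by a dominant map, and a regular flat connection is determined by its monodromy \cite[II, 4.6 and 5.9]{de}. As $\M$ is simply connected, $\pi_1(U)=\pi_1(M_D)$ is a quotient of $\pi_1(G_D/\mu_n)\cong{\mathbb Z}/n$. Hence $V|_U$ is a sum of line bundles of finite order. These are trivial by Lemma \ref{basic}(ii). Since $V$ is reflexive, it is trivial.
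\end{proof}

\begin{thm}\label{ns}
The semistable reflexive sheaves $V$ on $\M$ with $\Delta(V)\cdot S=0$ are exactly the vector bundles $\F(\rho)\otimes\cL^a$ of weight $0$. The stable ones are the bundles
$$\Theta^k\otimes{\mathbb S}_{\lambda_1}\U_{x_1}\otimes\dots\otimes{\mathbb S}_{\lambda_j}\U_{x_j}$$
with $x_1,\dots,x_j$ distinct. The semistable ones with $c_1=0$ form a tensor category equivalent to that of representations of $G/\mu_n$.
\end{thm}

\begin{proof}
Combine Lemma \ref{triv} with Propositions \ref{conn} and \ref{eval}, and recall that $\U_x=\F_x\otimes\cL^l$.
\end{proof}

\section{Sheaves of Small Slope}

The bundle $W^0(E)$ is not extremal, but it comes close. By \eqref{numW}, the left side of \eqref{main} equals $n_0^2/r$ for it. We exploit this using the integrality of $\deg$ and $s$.

\begin{propn}\label{small}
Let $V$ be a semistable sheaf on $M_D$ of rank $r$ and degree $-m\le0$, with $r>2m^2$. Then $s(V)\le0$. If $s(V)=0$, the following hold for all but finitely many $y$.

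{\rm(i)} $V^a=0$ for $a>0$.

{\rm(ii)} $z_y(V)=0$, and every $V^a$ is locally free outside codimension $3$.

{\rm(iii)} For $a<0$, the sheaf $(V^a)^{**}$ becomes trivial on some $M_{D'}$.
\end{propn}

\begin{proof}
By Theorem \ref{bog}, the integer $s(V)$ is at most $m^2/r<1$. Suppose that $s(V)=0$. We argue by induction on $m$, for all $D$ at once. If $m=0$, then $V$ is extremal and Lemma \ref{triv} applies. So let $m>0$.

Take any $y$ outside $D$. On $M_{D+y}$, refine the filtration $(V^{\ge a})$ by the Harder--Narasimhan filtrations of the sheaves $V^a$. Every member $V'$ of the refined filtration satisfies
$$0\le\delta(V')\le m^2/r .$$
Indeed the lower bound is semistability. The upper bound holds for the $V^{\ge a}$ by \eqref{main}, and for the other members because Harder--Narasimhan polygons are concave.

Let $N$ be a factor of the refined filtration. It is semistable, say of rank $r'$ and degree $-m'$. Subtracting two consecutive values of $\delta$ gives
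\begin{equation}\label{near}
|m'-mr'/r|\le m^2/r<\tfrac12 .
\end{equation}
Hence $m'\ge0$. Since the numbers $m'$ add up to $m$, also $m'\le m$. If $m'\ge1$, then \eqref{near} gives
\begin{equation}\label{rank}
r'\ge m'r/m-m>2mm'-m\ge m'^2 .
\end{equation}
So in every case Theorem \ref{bog} gives $s(N)\le s(N^{**})\le0$. The numbers $s(N)$ add up to $0$, and therefore
\begin{equation}\label{zero}
s(N)=s(N^{**})=0\quad\text{for every factor $N$.}
\end{equation}

To prove (i), we may suppose that $V^{\ge1}\ne0$ for some $y$. By semistability $\deg V^{\ge1}<0$. All the $\deg V^a$ are $\le0$, and $\sum a\deg V^a=z_y(V)\ge0$. Hence $\deg V^a<0$ for some $a<0$ as well. So at least two factors have $m'\ge1$, and every factor has $m'<m$. For $1\le m'<m$ we have $2m'(m-m')\ge m$, and \eqref{rank} gives $r'>2m'^2$. The induction hypothesis thus applies to all the factors. For all but finitely many $y'$, none of them has a positive summand on a general $y'$-line, and so neither has $V$.

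Now let $y$ satisfy (i). Then $\rk V^a\le m$ for $a<0$. By \eqref{near}, the factors of these sheaves have $m'\le2m^2/r<1$. So, for $a<0$, a non-zero $V^a$ is semistable of degree $0$, and it is extremal by \eqref{zero}. This gives $z_y(V)=0$, and Proposition \ref{conn} gives (iii). The rest of (ii) follows from \eqref{zero} and Lemma \ref{basic}(iv).
\end{proof}

The third Chern class now determines the negative part of $V$.

\begin{propn}\label{maps}
Assume \eqref{deg} and \eqref{big}. Let $V$ be a semistable sheaf on $M_0$ with $\ch_i(V)=\ch_i(W^0(E))$ for $i\le3$, where $E$ is semistable of rank $n_0$ and degree $d_0$. Then
$$\dim\Hom(V,\F_y)\ge n_0$$
for all but finitely many $y$.
\end{propn}

\begin{proof}
By \eqref{numW}, Proposition \ref{small} applies with $m=n_0$. Take $y$ as in that proposition. Let $C^\circ\subset C_y$ be the union of the $y$-lines contained in $M_0$. By \eqref{codim} its complement has codimension $\ge3$, so $H^4(C^\circ)=H^4(C_y)$.

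Define an operator on the Grothendieck group of $C^\circ$ by
$$\partial N=-\big[\gamma^*R\gamma_*(N\otimes A)\otimes(A\otimes B)^{-1}\big].$$
By Grothendieck--Riemann--Roch, $\ch_2(\partial N)$ depends only on the classes $\ch_i(N)$ with $i\le3$. If $N=\gamma^*N'\otimes A^k$ with $k\ge0$, the cohomology of a $\PP^1$-bundle gives
\begin{equation}\label{der}
\partial N=\sum_{j=0}^{k-1}[N\otimes A^{-1-j}\otimes B^j].
\end{equation}
By \eqref{tri} it follows that $\partial W^0(E)=n_0[\cO]$. Hence $\ch_2(\partial V)=0$.

By Proposition \ref{jump}, each $(V^a)^{**}\otimes A^a$ is a pullback under $\gamma$ outside codimension $2$. Being reflexive, it is a pullback on all of $C^\circ$. So \eqref{der} gives $\partial V=[R]-\partial T$, where
$$R=\bigoplus_{a<0}\ \bigoplus_{j=0}^{-a-1}(V^a)^{**}\otimes A^{-1-j}\otimes B^j,
\qquad T=\bigoplus_a(V^a)^{**}/V^a .$$
The sheaf $T$ is supported in codimension $\ge3$. Let $Z$ be the effective cycle of codimension $2$ obtained by applying $\gamma^*\gamma_*$ to the codimension $3$ cycle of $T$. Then $\ch_2(\partial T)=-[Z]$, so
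$$\ch_2(R)+[Z]=0.$$
Choose $D\ge y$ such that the sheaves $(V^a)^{**}$ with $a<0$ are trivial on $M_D$. Then $R$ is trivial there too, and the pullback of $Z$ has degree $0$ on a general quadric. By Lemma \ref{basic}(iv), $Z=0$. Thus $\ch_2(R)=0$.

The map $M_D\to C_y$ is a torsor under the inverse image $P_D\subset G_D$ of $P$. As in Proposition \ref{eval}, each summand of $R$ is associated with a representation of $P_D$. An irreducible representation of $P_D$ is the tensor product of one of $P$ with representations of copies of $\SL_n$ at points $x\ne y$. Let $x_1,\dots,x_n$ be the Chern roots of $\F_y$ on its full flag bundle, so that $\sum x_i=0$. On this flag bundle
$$2\ch_2(R)=\sum_\nu\nu^2+c\sum_ix_i^2 .$$
Here $\nu$ runs through the weights of $R$ at $y$, regarded as linear forms in the $x_i$. The number $c\ge0$ is the sum of the Dynkin indices at the other points.

The map from quadratic forms in the $x_i$ to $H^4$ is injective. Indeed, only the multiples of $\sum x_i^2$ vanish on a fibre of the flag bundle, and $\sum x_i^2=2\ch_2(\F_y)\ne0$. So the sum of squares above vanishes as a quadratic form. Hence every $\nu$ is $0$ and $c=0$. In other words, a maximal torus of $P_D$ acts trivially on the representation defining $R$.

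The root spaces of $P_D$ then act trivially. Together with the torus they generate its Lie algebra, so $R$ is trivial on $C_y$. Since $A^{-1}\otimes B$ corresponds to a non-trivial character, $V^a=0$ for $a\le-2$. Thus $(V^{-1})^{**}\cong A^{\oplus n_0}$. As $V^{-1}$ is a quotient of $\pi^*V$, we obtain
$${\mathbb C}^{n_0}\cong\Hom(V^{-1},A)\subset\Hom(\pi^*V,A)=\Hom(V,\F_y).$$
\end{proof}

\section{A Characterisation of Picard Bundles}

For a torsion-free sheaf $V$ of weight $1$ on $M_0$, let $E(V)$ be the dual of the vector bundle $p_{X*}(p^*V^*\otimes\F)$ on $X$. For any vector bundle $E$, the maps $V\to W^0(E)$ correspond to the maps $E(V)\to E$. The fibre of $E(V)^*$ at $x$ injects into $\Hom(V,\F_x)$, and is equal to it for general $x$.

\begin{lemma}\label{gen}
Let $V$ be semistable of weight $1$. Let $E$ be a quotient bundle of $E(V)$ of rank $k\ge1$, and suppose that $\mu(V)>-1/k$. Let $u:V\to W^0(E)$ be the corresponding map.

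{\rm(i)} For every $x\in X$, the map $\pi^*V\to A\otimes E_x$ on $C_x$ is surjective outside codimension $2$.

{\rm(ii)} $H^1(X,F\otimes E)=0$ for general $F\in\M$.

{\rm(iii)} If $u(V)\subset V'\subset W^0(E)$, then $\deg V'\le-k$.
\end{lemma}

\begin{proof}
(i) On $M_x$ the bundle $A\otimes E_x$ is trivial. The image of $V$ in it has rank $\le k$, and so has degree $>-1$ by semistability. By Lemma \ref{stab}(ii), the image is a constant subbundle outside codimension $2$. It is the whole bundle because $E_x^*$ injects into $\Hom(V,\F_x)=\Hom(\pi^*V,A)$.

(ii) Fix $x$, and take a general $F$ and a general $x$-line through it. By (i) and \eqref{tri}, $H^1(F^-\otimes E)\cong H^1(F\otimes E)$. For any other point $F'$ of the line, $H^1(F'\otimes E)$ is a quotient of this space. It is equal to it, since $h^1$ is minimal at $F$.

By Serre duality, every map $\psi:F\otimes E\to K_X$ is therefore regular on $F'\otimes E$. Hence it is regular on $F^+\otimes E$, as $F^+=F+F'$. So $\psi$ vanishes on $\lambda\otimes E_x$. Since $\lambda$ is general, $\psi$ vanishes at $x$. For very general $F$ this holds at infinitely many points $x$, so $\psi=0$.

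(iii) The torsion-free sheaf $W^0(E)$ embeds in a finite sum $\bigoplus_i\F_{x_i}\otimes E_{x_i}$. Take $y$ different from the $x_i$. On a general $y$-line, $V'$ is a subsheaf of a trivial bundle, and by (i) it maps onto $\cO(-1)^{\oplus k}$. The kernel has degree $\le0$.
\end{proof}

\begin{thm}\label{char}
Assume \eqref{deg} and \eqref{big}. Let $V$ be a semistable torsion-free sheaf on $\M$ with the rank and the first three Chern classes of the bundles $\W(E)$. Then $V^{**}\cong\W(E)$ for a semistable bundle $E$ of rank $n_0$ and degree $d_0$.
\end{thm}

\begin{proof}
Put $V_1=V^{**}\otimes\cL^{-l}$. This is a reflexive semistable sheaf of weight $1$, rank $r$ and degree $-n_0$. By Lemma \ref{basic}(iv) and Proposition \ref{small}, $s(V_1)=0$. Proposition \ref{maps}, applied to $V\otimes\cL^{-l}$, shows that $\rk E(V_1)\ge n_0$. Choose a quotient bundle $E$ of $E(V_1)$ of rank $n_0$. Since $r>n_0^2$, Lemma \ref{gen} applies to $u:V_1\to W^0(E)$.

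By part (iii) of that lemma, $\deg\ker u\ge0$. So $u$ is injective, by semistability. By part (ii), $W^1(E)$ is a torsion sheaf. By \eqref{numW} and part (iii), it has degree $0$. It is therefore supported in codimension $\ge2$, and $\deg W^0(E)=-n_0$.

The cokernel $N$ of $u$ has degree $0$, and by part (iii) it has no subsheaf of positive degree. Its torsion is thus supported in codimension $\ge2$, and vanishes because $V_1$ is reflexive.

Suppose that $N\ne0$. Then $N$ is semistable, and
$$s(N)=s(W^0(E))=s(W^1(E))\ge0 .$$
So $N$ is extremal, and $N^{**}$ is an evaluation bundle by Proposition \ref{conn}. Let $\F(\rho)$ be a quotient of $N^{**}$ with $\rho$ irreducible. It has weight $1$, so $\rho$ is non-trivial at some point $x$. By \eqref{split}, $\F(\rho)$ has a negative summand on every $x$-line.

On the other hand, a general $x$-line avoids the support of $W^1(E)$. On such a line the kernel of $W^0(E)\to A\otimes E_x$ is trivial, by \eqref{tri}, and $V_1$ maps onto $A\otimes E_x$. Hence $N$, and with it $\F(\rho)$, is globally generated on the line. This is a contradiction, so $V_1\cong W^0(E)$.

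Comparing ranks gives $\chi(F\otimes E)=r$, that is, $\deg E=d_0$. If $E$ were not semistable, its maximal destabilising subbundle $E'$ would also satisfy \eqref{deg}. Then $W^0(E')\subset V_1$ would have slope
$$-\rk E'/\chi(F\otimes E')>-n_0/r,$$
which is impossible.
\end{proof}

The same lemma gives the converse that we need. For line bundles it goes back to \cite{bbgn}.

\begin{propn}\label{conv}
Let $E$ be a stable bundle satisfying \eqref{deg}, with $r>n_0^2$. Then $\W(E)$ is stable.
\end{propn}

\begin{proof}
Let $V\subset W^0(E)$ be a non-zero semistable subsheaf with $\mu(V)\ge-n_0/r$. Let $E'$ be the image of $E(V)\to E$, and let $k$ be its rank. Lemma \ref{gen} applies to $V\subset W^0(E')$, and gives
$$\deg V\le-k,\qquad\rk V\le\chi(F\otimes E')\le kr/n_0 .$$
Since $\mu(V)\ge-n_0/r$, all these inequalities are equalities. The stability of $E$ forces $E'=E$, and so $\rk V=r$.
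\end{proof}

\section{Moduli Spaces}

We now combine these results with the full faithfulness of the functor $\Phi$ of \eqref{phi}, which has not been used so far.

\begin{thm}\label{moduli}
Assume \eqref{deg} and \eqref{big}. Then $E\mapsto\W(E)$ is an isomorphism from the moduli space of semistable bundles of rank $n_0$ and degree $d_0$ on $X$ onto the moduli scheme of all Gieseker semistable sheaves on $\M$ with Chern character $\ch\W(E)$.
\end{thm}

\begin{proof}
The Jordan--H\"older factors of a semistable $E$ satisfy the hypotheses of Proposition \ref{conv}. So $\W(E)$ is an iterated extension of stable bundles with proportional Chern characters, and it is Gieseker semistable. The construction commutes with base change, and hence defines a morphism $\phi$ between the two moduli stacks.

Since $\Phi$ is fully faithful, $\phi$ is injective on isomorphism classes. It also induces isomorphisms on automorphism groups and on the tangent spaces $\Ext^1$. Moreover $\Ext^2(\W(E),\W(E))=0$, so both stacks are smooth at the points concerned. Therefore $\phi$ is an open immersion.

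Let $V$ be any Gieseker semistable sheaf with the given Chern character. By Theorem \ref{char}, $V^{**}\cong\W(E)$ for some $E$. As $V$ and $V^{**}$ have the same Hilbert polynomial, they are equal. So $\phi$ is an isomorphism of stacks. The moduli schemes corepresent these stacks \cite[Chapter 4]{hl}, and are therefore isomorphic.
\end{proof}

There is a corresponding statement for sheaves of rank $0$ on $X$.

\begin{thm}\label{sym}
For every $k\ge1$, the moduli scheme of all Gieseker semistable sheaves on $\M$ with Chern character $k\ch\U_x$ is isomorphic to $S^kX$.
\end{thm}

\begin{proof}
If $\tau$ is a torsion sheaf of length $k$, then $\Phi(\tau)$ is an iterated extension of stable bundles $\U_x$. As in the previous proof, we get an open immersion of moduli stacks, and it remains to prove that it is surjective.

Let $V$ be Gieseker semistable with Chern character $k\ch\U_x$. It is extremal, so it is locally free outside codimension $3$, and $V^{**}=\F(\rho)\otimes\cL^l$ by Theorem \ref{ns}. Here $\F(\rho)$ has weight $1$, rank $kn$ and $\ch_2=k\ch_2(\F_x)$.

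Let $c(\lambda)$ be the Casimir eigenvalue of a dominant weight $\lambda$ of $\SL_n$, normalised to be $1$ for the standard representation. For $\lambda\ne0$ we have $c(\lambda)\ge1$, with equality only for the standard representation and its dual. A composition factor $\sigma$ of $\rho$, with highest weights $\lambda_1,\dots,\lambda_j$ at distinct points, satisfies
$$\ch_2\F(\sigma)=\frac{\dim\sigma}{n}\Big(\sum_ic(\lambda_i)\Big)\ch_2(\F_x).$$
Every $\sigma$ has weight $1$, and so is non-trivial. Summing over $\sigma$, we see that $\sum_ic(\lambda_i)=1$ for each of them. Using the weight again, we find $\F(\sigma)\cong\F_x$ for some $x$.

The image of the fully faithful functor $\Phi$ is closed under extensions. Hence $V^{**}\cong\Phi(\tau)$ for some $\tau$ of length $k$, and comparison of Hilbert polynomials gives $V=V^{**}$.
\end{proof}

We end by recovering $X$ from the variety $\M$ alone. This gives the Torelli theorem for $\M$ (see \cite{nr}) without any use of Jacobians.

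\begin{coro}
Consider the stable bundles on $\M$ of rank greater than $1$ whose discriminant is a rational multiple of $\ch_2(T\M)$. The least rank which occurs is $n$, and every connected component of the moduli space of those of rank $n$ is isomorphic to $X$.
\end{coro}

\begin{proof}
By Grothendieck--Riemann--Roch, $\ch_2(T\M)=2n(g-1)\ch_2(\F_x)$. This class is non-zero and vanishes on $S$. So the bundles in question are those of rank greater than $1$ listed in Theorem \ref{ns}. The ones of least rank are the twists of the bundles $\U_x$ and $\U_x^*$. Now apply Theorem \ref{sym} with $k=1$.
\end{proof}

\end{document}
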